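\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator*{\wlim}{w-lim}
\newcommand{\cconv}{\overline{\operatorname{conv}}\,}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{construction}[definition]{Construction}
\newtheorem{assumptions}[definition]{Assumptions}
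\newtheorem{open_problem}[definition]{Open Problem}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\title{Dilations of Contractions on Reflexive Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a reflexive Banach space and let $r<1$. We prove that the weakly closed convex hull of all invertible isometries and all operators of norm at most $r$ on $X$ dilates simultaneously to invertible isometries on a reflexive space. This space can be chosen super-reflexive, uniformly convex or UMD whenever $X$ is. The result extends a theorem of Fackler and Gl\"uck, and it fails for $r=1$: for every $p\in(1,\infty)\setminus\{2\}$ some contraction on $L^p([0,1])$ has no dilation, not even a loose one, on any reflexive space. We also characterize the contractions that have a loose dilation on a reflexive space.
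\end{abstract}

\maketitle

\section{Introduction}

An operator $T$ on a Banach space $X$ has a \emph{dilation} on a Banach space $Y$ if
\begin{equation}\label{eq:dilation}
	T^n = QU^nJ \qquad (n\in\bbN_0)
\end{equation}
for an invertible isometry $U$ on $Y$ and contractions $J\colon X\to Y$ and $Q\colon Y\to X$. Every contraction has a dilation on some space \cite{St}, but applications need a space $Y$ whose geometry is as good as that of $X$. The classical results of this kind are due to Sz.-Nagy for contractions on Hilbert spaces and to Akcoglu and Sucheston \cite{AS} for positive contractions on $L^p$-spaces.

For general spaces the basic result is the theorem of Fackler and Gl\"uck \cite{FG}. It says that on a super-reflexive space the weakly closed convex hull of the invertible isometries has a simultaneous dilation on a space of the same regularity. The theorem has two limitations. Its proof uses ultraproducts, which destroy reflexivity unless $X$ is super-reflexive. Moreover, it may cover very few operators, since every Banach space has an equivalent norm whose invertible isometries are all scalar \cite{Ja}. One would like to know whether \emph{every} contraction on a reflexive, super-reflexive or UMD space has a dilation in the same class.

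\subsection*{Beyond convex combinations of isometries}

We show that the answer is positive in the open unit ball of operators and negative on its boundary. More precisely, we obtain the following results.

\begin{enumerate}
	\item[(i)] The Fackler--Gl\"uck theorem holds on all reflexive spaces, and for each $r<1$ all operators of norm at most $r$ may be added to the isometries before the closed convex hull is taken (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).
	\item[(ii)] We give a necessary and sufficient condition for \eqref{eq:dilation} to hold with $Y$ reflexive and $J,Q$ bounded (Theorem~\ref{thm:criterion}).
	\item[(iii)] The range $r<1$ is optimal. There are counterexamples for $r=1$ on $L^p$ for all $p\ne2$, positive ones on $L^p(L^q)$ for all $p\neq q$, and isometric ones on a subspace of $L^2(Z)$ for every space $Z$ that is not a Hilbert space (Theorem~\ref{thm:counter}). In particular, the first question in \cite[Open Problem~7.6]{FG} has a negative answer for $p\ne q$.
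	\item[(iv)] For a single operator of norm $r$, the loss of regularity is at most of order $\log\frac1{1-r}$ as $r\to1$, and this order is attained (Theorem~\ref{thm:rate}).
\end{enumerate}

\subsection*{Outline of the paper}

The results are stated in Section~\ref{sec:results}, and Section~\ref{sec:elementary} contains three auxiliary lemmas. The main theorem is proved in Sections~\ref{sec:strict} and~\ref{sec:hull}, which treat strict contractions and closed convex hulls, respectively. Sections~\ref{sec:criterion}, \ref{sec:counter} and~\ref{sec:rate} prove (ii), (iii) and (iv). Section~\ref{sec:outlook} records what remains open.

\subsection*{Related literature}

The results of \cite{FG} were applied to convex combinations of Lamperti contractions on non-commutative $L^p$-spaces in \cite{HRW} and were extended to joint $N$-dilations of commuting tuples in \cite{HLRX}. Loose dilations, in which $J$ and $Q$ are only bounded, are studied for Ritt operators in \cite{AL,AFL}. Jana, Pal and Roy \cite{JPR} showed that all strict contractions on $X$ dilate only if $X$ is a Hilbert space. Their notion of dilation requires $X$ to be an $\ell^2$-summand of $Y$, so this does not conflict with~(i). An earlier obstruction to dilations within the setting of $L^p(L^q)$-spaces is due to Guerre and Raynaud \cite{GR}. Our examples exclude all reflexive spaces at once.

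Several of our tools are borrowed. The representation in Section~\ref{sec:strict} is modelled on those of Pytlik and Szwarc \cite{PS}. The equivariant use of the Davis--Figiel--Johnson--Pe\l czy\'nski construction follows Megrelishvili \cite{Me}. Dilating convex combinations by random products is an idea present in \cite{KM} and, in a finite form, in \cite{FG}. The space $X_T$ below is the Banach space form of the unitary asymptote, see \cite{Ke}. The use of a lacunary set in Section~\ref{sec:counter} is in the spirit of Foguel's example \cite{Fo}. In Section~\ref{sec:rate} we factorize a sequence as a convolution, as in Haase's transference principles \cite{Haa}, and we test against the Hilbert matrix, as in \cite{KP}.

\subsection*{Preliminaries}

Banach spaces are real or complex, and the space $X$ is always non-zero. We write $\calL(X)$ for the bounded operators on $X$, $\Iso(X)$ for the invertible linear isometries, and $\calB_r(X)\coloneqq\{T\in\calL(X):\|T\|\le r\}$. For $\calT\subseteq\calL(X)$, the closure of its convex hull in the weak operator topology is $\cconv\calT$. Empty products equal $\Id$, and $p'$ is the conjugate exponent of $p$.

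A space $Y$ is \emph{$C$-finitely representable} in $E$ if, for each $C'>C$, every finite dimensional subspace of $Y$ is $C'$-isomorphic to a subspace of $E$. In this case $Y$ inherits super-reflexivity, the UMD property, type and cotype from $E$, and also uniform convexity if $C=1$. All these properties pass from $E$ to $\ell^2(E)$. We refer to \cite{Day} and \cite{HNVW,Pi} for these facts.

\section{The framework and main results}\label{sec:results}

\subsection*{The framework}

Part (a) of the following definition is from \cite{FG}, and part (b) follows \cite{AL}.

\begin{definition}
Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}
	\item[(a)] A set $\calT\subseteq\calL(X)$ has a \emph{simultaneous dilation} on $Y$ if there are contractions $J\colon X\to Y$, $Q\colon Y\to X$ and operators $U_T\in\Iso(Y)$ with
	\begin{equation}\label{eq:simultaneous}
		T_1\cdots T_n=Q\,U_{T_1}\cdots U_{T_n}J\qquad(n\in\bbN_0,\ T_1,\dots,T_n\in\calT).
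	\end{equation}
	\item[(b)] An operator $T\in\calL(X)$ has a \emph{loose dilation} on $Y$ if \eqref{eq:dilation} holds with bounded $J,Q$ and an invertible $U\in\calL(Y)$ such that $\sup_{n\in\bbZ}\|U^n\|<\infty$.
\end{enumerate}
\end{definition}

In (b) we may always take $U$ isometric, by passing to the norm $\sup_{n\in\bbZ}\|U^ny\|$. If $T$ has a (loose) dilation on $Y$, then $T^*$ has one on $Y^*$.

We use the Fackler--Gl\"uck theorem in the following form.

\begin{theorem}[{\cite[Proposition~2.6 and Corollary~2.10]{FG}}]\label{thm:FG}
If $Z$ is super-reflexive, then $\cconv\Iso(Z)$ has a simultaneous dilation on a space that is $1$-finitely representable in $\ell^2(Z)$.
\end{theorem}

\subsection*{The main result}

\begin{theorem}\label{thm:main}
Let $r\in[0,1)$ and suppose that $\calT\subseteq\calL(X)$ has a simultaneous dilation on a reflexive space $Z$. Then
\[
	\cconv\big(\calT\cup\calB_r(X)\big)
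\]
has a simultaneous dilation on a reflexive space $Y$.

If $Z$ is super-reflexive, then $Y$ can be chosen $C_r$-finitely representable in $\ell^2(Z)$, where $C_r$ depends only on $r$ and $C_0=1$. This space $Y$ is uniformly convex if $Z$ is.
\end{theorem}

The choice $\calT=\Iso(X)$ and $Z=X$ gives the result stated in the abstract.

\begin{corollary}\label{cor:main}
Let $r\in[0,1)$ and let $X$ be reflexive, super-reflexive, uniformly convex or UMD. Then $\cconv(\Iso(X)\cup\calB_r(X))$ has a simultaneous dilation on a space with the same property.
\end{corollary}

\subsection*{A characterization}

For an arbitrary contraction, the existence of a loose dilation on a reflexive space depends on the long-term behaviour of its orbits.

\begin{construction}\label{constr:asymptote}
Let $T\in\calL(X)$ be a contraction. On the quotient space $\ell^\infty(\bbN_0;X)/c_0(\bbN_0;X)$, whose norm is $\limsup_n\|x_n\|$, the left shift induces an invertible isometry $\tilde T$. Let $\pi x$ be the class of the sequence $(T^nx)_{n\ge0}$. Then
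\[
	\tilde T\pi=\pi T\qquad\text{and}\qquad\|\pi x\|=\lim_{n\to\infty}\|T^nx\|.
\]
The spaces $\tilde T^{-k}\pi X$ increase with $k\in\bbN_0$. We denote the closure of their union by $X_T$ and regard $\tilde T$ as an element of $\Iso(X_T)$. An \emph{asymptotic section} for $T$ is a bounded linear operator $L\colon X_T\to X$ such that
\[
	\lim_{n\to\infty}\|L\pi T^nx-T^nx\|=0\qquad(x\in X).
\]
\end{construction}

\begin{theorem}\label{thm:criterion}
Let $T$ be a contraction on a reflexive space $X$.
\begin{enumerate}
	\item[(a)] $T$ has a loose dilation on a reflexive space if and only if $X_T$ and $(X^*)_{T^*}$ are reflexive and both $T$ and $T^*$ have an asymptotic section.
	\item[(b)] Suppose that $T^{*n}\to0$ strongly. Then $T$ has a dilation on a reflexive space if and only if $X_T$ is reflexive and $T$ has a contractive asymptotic section.
\end{enumerate}
\end{theorem}

The space $X_T$ embeds isometrically into an ultrapower of $X$, so the reflexivity conditions hold automatically if $X$ is super-reflexive. If $T^n\to0$ strongly, then $X_T=\{0\}$, and (b) yields the next corollary.

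\begin{corollary}\label{cor:stable}
A contraction $T$ on a reflexive space with $T^n\to0$ and $T^{*n}\to0$ strongly has a dilation on a reflexive space.
\end{corollary}

\subsection*{Optimality}

Each of the four assertions of Corollary~\ref{cor:main} fails for $r=1$.

\begin{theorem}\label{thm:counter}
Let $p,q\in(1,\infty)$.
\begin{enumerate}
	\item[(a)] If $p\ne2$, there is a contraction on $L^p([0,1])$ that has no loose dilation on any reflexive space.
	\item[(b)] If $p\ne q$, there is a positive contraction on $L^p([0,1];L^q([0,1]))$ that has no loose dilation on any reflexive space.
	\item[(c)] If a Banach space $Z$ is not isometric to a Hilbert space, there is a linear isometry on a closed subspace of $L^2([0,1];Z)$ that has no dilation on any reflexive space.
\end{enumerate}
\end{theorem}

The last result describes the transition $r\to1$. Let $d$ denote the Banach--Mazur distance. Let $\hbar(Y)\in[0,\infty]$ be the norm on $\ell^2(\bbZ;Y)$ of the discrete Hilbert transform, that is, of the matrix with entries $1/(j-i)$ for $i\ne j$ and zero diagonal. It is finite if $Y$ is UMD \cite{HNVW}.

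\begin{theorem}\label{thm:rate}
For each $p\in(1,\infty)$ there is a constant $c_p$ with the following properties.
\begin{enumerate}
	\item[(a)] For every Banach space $X$ and every $r\in[0,1)$, each $T\in\calB_r(X)$ has a dilation on a space $Y$ with $d(Y,\ell^p(X))\le c_p\big(1+\log\frac1{1-r}\big)$.
	\item[(b)] If $p\neq2$, there is a contraction $T$ on $\ell^p$ such that $\hbar(Y)\ge\log\frac1{1-r}-c_p$ whenever $r\in[0,1)$ and $rT$ has a dilation on $Y$.
\end{enumerate}
\end{theorem}

Since $\hbar(Y)\le d(Y,\ell^p)\,\hbar(\ell^p)$, the order of growth in (a) is optimal for $p\neq 2$.

\section{Elementary tools}\label{sec:elementary}

\subsection*{Renorming}

A loose dilation can be turned into a dilation if the negative powers also compress to contractions.

\begin{lemma}\label{lem:renorm}
Let $\Gamma$ be a subgroup of $\Iso(Y)$, and let $J\colon X\to Y$ and $Q\colon Y\to X$ be bounded with $QJ=\Id$ and $\|QUJ\|\le1$ for all $U\in\Gamma$. Then $Y$ has a $\Gamma$-invariant norm $|\cdot|$ for which $J$ and $Q$ are contractive and $\|y\|/\|J\|\le|y|\le\|Q\|\|y\|$.
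\end{lemma}
\begin{proof}
Take $|y|\coloneqq\max\{\|y\|/\|J\|,\ \sup_{U\in\Gamma}\|QUy\|\}$ and note that $\|Q\|\|J\|\ge1$.
\end{proof}

\subsection*{Double limits}

Let $\Gamma$ be a group. A bounded map $\Gamma\ni w\mapsto K_w\in\calL(X)$ has the \emph{double limit property} if
\begin{equation}\label{eq:dlp}
	\lim_k\lim_l\,\langle K_{v_l^{-1}u_k}x_k,y_l\rangle=\lim_l\lim_k\,\langle K_{v_l^{-1}u_k}x_k,y_l\rangle
\end{equation}
for all sequences $(u_k)$, $(v_l)$ in $\Gamma$ and $(x_k)$, $(y_l)$ in the unit balls $B_X$, $B_{X^*}$ for which both sides exist. To verify \eqref{eq:dlp} we may pass to subsequences, and we may compute all limits along a free ultrafilter $\calU$ on $\bbN$. We will use repeatedly that, for bounded sequences $(\xi_k)$ in a reflexive space and $(\eta_l)$ in its dual,
\begin{equation}\label{eq:exchange}
	\lim_{k\to\calU}\lim_{l\to\calU}\langle\xi_k,\eta_l\rangle
	=\big\langle\wlim_{k\to\calU}\xi_k,\wlim_{l\to\calU}\eta_l\big\rangle
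	=\lim_{l\to\calU}\lim_{k\to\calU}\langle\xi_k,\eta_l\rangle .
\end{equation}

\begin{lemma}\label{lem:factor}
If $K\colon\Gamma\to\calL(X)$ has the double limit property, then there are a reflexive space $Y$, a homomorphism $\Gamma\ni w\mapsto U_w\in\Iso(Y)$ and bounded operators $J,Q$ with $K_w=QU_wJ$ for all $w\in\Gamma$.
\end{lemma}
\begin{proof}
On $E\coloneqq\ell^\infty(\Gamma;X)$ let $(U_wf)(v)\coloneqq f(w^{-1}v)$. Put $(Jx)(v)\coloneqq K_{v^{-1}}x$ and $Qf\coloneqq f(1)$. Then $(U_uJx)(v)=K_{v^{-1}u}x$, and in particular $QU_wJ=K_w$.

By Grothendieck's criterion \cite{Gr}, a bounded subset of $\ell^\infty(I)$ is relatively weakly compact if, for all sequences $(f_k)$ in the set and $(i_l)$ in $I$, the two iterated limits of $f_k(i_l)$ agree whenever they exist. As $E$ is a closed subspace of $\ell^\infty(\Gamma\times B_{X^*})$, the set $\{U_uJx:u\in\Gamma,\ x\in B_X\}$ is relatively weakly compact in $E$. By Krein's theorem, so is its absolutely convex hull $W$.

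Let $\|\cdot\|_n$ be the gauge of $2^nW+2^{-n}B_E$, and let $Y$ be the space of all $f\in E$ with $\|f\|_Y^2\coloneqq\sum_{n\ge1}\|f\|_n^2<\infty$. By \cite[Lemma~1]{DFJP}, $Y$ is a reflexive Banach space, $W\subseteq B_Y$, and the inclusion $Y\to E$ is bounded. So $J\colon X\to Y$ and $Q\colon Y\to X$ are bounded. Each $U_w$ preserves $W$ and $B_E$ and is therefore an invertible isometry on $Y$.
\end{proof}

\subsection*{Reduction to isometries}

\begin{lemma}\label{lem:transfer}
Suppose that $\calT\subseteq\calL(X)$ has a simultaneous dilation on a reflexive space $Z$ and that $\cconv\Iso(Z)$ has a simultaneous dilation on $Y$. Then $\cconv\calT$ has a simultaneous dilation on $Y$.
\end{lemma}
\begin{proof}
Let $J$, $Q$ and $U_T\in\Iso(Z)$ satisfy \eqref{eq:simultaneous}, and put $\calV\coloneqq\cconv\{U_T:T\in\calT\}$. The identity
\[
	QV_1\cdots V_nJ=(QV_1J)\cdots(QV_nJ)
\]
holds if each $V_i$ is of the form $U_T$. Both sides are affine and weakly continuous in each $V_i$ separately, so it holds for all $V_1,\dots,V_n\in\calV$. Since $Z$ is reflexive, $\calV$ is compact in the weak operator topology. Hence $Q\calV J$ is compact and convex, and it contains $\cconv\calT$. For each $S\in\cconv\calT$ choose $V_S\in\calV$ with $QV_SJ=S$, and compose with the simultaneous dilation of $\calV$ on $Y$.
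\end{proof}

\section{Simultaneous dilation of strict contractions}\label{sec:strict}

No geometric assumption is needed in this section. For $r\in[0,1)$ we set
\[
	M\coloneqq r+\frac1{1-r},\qquad\eps\coloneqq\frac{\sqrt{1-r^2}}{M},\qquad C_r\coloneqq\frac M\eps .
\]

\begin{proposition}\label{prop:strict}
Let $X$ be a Banach space and $r\in[0,1)$. Then $\Iso(X)\cup\calB_r(X)$ has a simultaneous dilation on a space that is $C_r$-isomorphic to $\ell^2(F;X)$ for some set $F$, and that is uniformly convex if $X$ is.
\end{proposition}

\subsection*{Main ideas}

We give each $T\in\calB_r(X)$ its own generator of a free group and perturb the corresponding translation in a single matrix entry. A reduced word then differs from a translation only along one geodesic, and there the perturbations sum to a geometric series.

\subsection*{The proof of Proposition~\ref{prop:strict}}

\begin{proof}
\emph{Step 1: a bounded representation.} Let $F$ be the free group with generators $t_T$, $T\in\calB_r(X)$, and let $E\coloneqq\ell^2(F;X)$. Let $\lambda$ be the left regular representation of $F$ on $E$, and put $Jx\coloneqq\delta_1\otimes x$ and $Qf\coloneqq f(1)$. For $u,v\in F$ we write $[T]_{u,v}$ for the operator $f\mapsto\delta_u\otimes Tf(v)$ on $E$. Note that $\lambda(w)[T]_{u,v}=[T]_{wu,wv}\lambda(w)$. For a generator $t=t_T$ define
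\[
	V_t\coloneqq(\Id+[T]_{1,t})\lambda(t).
\]
As $[T]_{1,t}^2=0$, this operator has the inverse $(\Id-[T]_{t^{-1},1})\lambda(t^{-1})$. We extend $V$ to a representation of $F$.

Let $w=s_1\cdots s_n$ be a reduced word with $n\geq1$, where $s_k=t_{T_k}^{\pm1}$. The elements $w_k\coloneqq s_1\cdots s_k$, $0\le k\le n$, are distinct. Moving all translations to the right gives
\[
	V_w=(\Id+N_1)\cdots(\Id+N_n)\lambda(w),\qquad
	N_k=\begin{cases}[T_k]_{w_{k-1},w_k}&\text{if }s_k=t_{T_k},\\ -[T_k]_{w_k,w_{k-1}}&\text{if }s_k=t_{T_k}^{-1}.\end{cases}
\]
Call $k$ positive in the first case and negative in the second. If $j<k$, then $N_jN_k=0$ unless $k=j+1$ and both indices are positive. If $j\ge k$ and both are positive, then $N_jN_k=0$ as well. Let $N_+$ and $N_-$ be the sums of the $N_k$ over the positive and the negative indices. We obtain
\begin{equation}\label{eq:Vw}
	V_w=\Big(N_-+\sum_{m\ge0}N_+^m\Big)\lambda(w).
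\end{equation}
Each of $N_+$ and $N_-$ has at most one non-zero entry in each row and each column, so $\|N_\pm\|\le r$. Hence $\|V_w\|\le M$. Moreover, $QV_wJ$ is the $(w_0,w_n)$-entry of the bracket in \eqref{eq:Vw}. Thus
\begin{equation}\label{eq:compress}
	QV_wJ=\begin{cases}T_1\cdots T_n&\text{if all indices are positive},\\0&\text{otherwise}.\end{cases}
\end{equation}

\emph{Step 2: adding the isometries.} For $T\in\calB_r(X)$ put $U_T\coloneqq V_{t_T}$. For $g\in\Iso(X)$ let $\alpha_g$ be the automorphism of $F$ given by $t_T\mapsto t_{gTg^{-1}}$, and define $U_g\in\Iso(E)$ by $U_g(\delta_u\otimes x)\coloneqq\delta_{\alpha_g(u)}\otimes gx$. Then
\[
	U_gU_h=U_{gh},\qquad U_gJ=Jg,\qquad U_gV_w=V_{\alpha_g(w)}U_g .
\]
In particular $U_gU_T=U_{gTg^{-1}}U_g$, which matches the identity $gT=(gTg^{-1})g$. It therefore suffices to check \eqref{eq:simultaneous} for products $T_1\cdots T_n\,g$ with $T_k\in\calB_r(X)$ and $g\in\Iso(X)$. For these it follows from \eqref{eq:compress} and $QJ=\Id$.

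\emph{Step 3: the norm.} Define
\[
	|f|_0^2\coloneqq\|f(1)\|^2+\eps^2\sum_{u\ne1}\|f(u)\|^2,\qquad|f|\coloneqq\sup_{w\in F}|V_wf|_0 .
\]
Then $\eps\|f\|\le|f|_0\le|f|\le M\|f\|$. The norm $|\cdot|$ is invariant under all $V_w$. It is also invariant under all $U_g$, because these preserve $|\cdot|_0$ and normalize $V(F)$. Clearly $\|Qf\|\le|f|$ and $|Jx|_0=\|x\|$. For $w\ne1$, \eqref{eq:compress} gives
\[
	|V_wJx|_0^2\le(r^2+\eps^2M^2)\|x\|^2=\|x\|^2 .
\]
So $J$ is contractive, and we have a simultaneous dilation on $(E,|\cdot|)$.

Finally, let $X$ be uniformly convex. Then so is $(E,|\cdot|_0)$, which is isometric to $\ell^2(F;X)$. Let $\delta_0$ be its modulus of convexity. For all $w\in F$ and $h\in E$ we have $|h|=|V_wh|\le C_r|V_wh|_0$. If $|f|,|f'|\le1$ and $|f-f'|\ge\theta>0$, it follows that $|V_w(f+f')/2|_0\le1-\delta_0(\theta/C_r)$ for every $w$. Hence $|\cdot|$ is uniformly convex.
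\end{proof}

\section{Simultaneous dilation of closed convex hulls}\label{sec:hull}

We now prove the counterpart of Theorem~\ref{thm:FG} for reflexive spaces.

\begin{theorem}\label{thm:hull}
If $X$ is reflexive, then $\cconv\Iso(X)$ has a simultaneous dilation on a reflexive space.
\end{theorem}

\subsection*{Main ideas}

Instead of taking a limit of dilations, we prescribe the compressions of all words in the $U_T$ and their inverses, and we verify the double limit property. Since the Cayley graph of a free group is a tree, this reduces to a statement about a single ray. The $m$-th edge of the ray has to be controlled on finitely many vectors only. So we can replace it by the mean of a random isometry, with an error that is summable in $m$.

\subsection*{The proofs of Theorems~\ref{thm:hull} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Let $\Sigma_0\subseteq\calL(X)^2$ be the convex hull of the pairs $(g,g^{-1})$ with $g\in\Iso(X)$, and let $\Sigma$ be its closure in the product of the weak operator topologies. The set $\Sigma$ consists of pairs of contractions. It is compact, convex and invariant under exchanging the two coordinates. By compactness we can choose, for each $T\in\cconv\Iso(X)$, an operator $T'$ with $(T,T')\in\Sigma$.

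Let $F$ be the free group with generators $t_T$, $T\in\cconv\Iso(X)$. Put $K_{t_T}\coloneqq T$ and $K_{t_T^{-1}}\coloneqq T'$, and let $K_w\coloneqq K_{s_1}\cdots K_{s_n}$ for a reduced word $w=s_1\cdots s_n$. All $K_w$ are contractions, $K_1=\Id$, and $K_{t_{T_1}\cdots t_{T_n}}=T_1\cdots T_n$. By Lemmas~\ref{lem:factor} and~\ref{lem:renorm} it suffices to show that $K$ has the double limit property.

Write $K(v,u)\coloneqq K_{v^{-1}u}$. If $c$ lies on the geodesic from $v$ to $u$, then
\begin{equation}\label{eq:geodesic}
	K(v,u)=K(v,c)K(c,u).
\end{equation}
Take sequences as in \eqref{eq:dlp} for which both iterated limits exist. Below, ``almost all'' refers to the ultrafilter $\calU$. Let $P$ be the set of reduced words that are initial segments of almost all $u_k$ and of almost all $v_l$. It contains $1$, it is closed under taking initial segments, and it contains at most one word of each length.

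\emph{Case 1: $P$ has a longest element $c$.} At most one word of length $|c|+1$ is an initial segment of almost all $v_l$. Such a word is not in $P$, so almost no $u_k$ begins with it. Hence, for almost all $k$, the longest common initial segment of $u_k$ and $v_l$ equals $c$ for almost all $l$. The same holds with the roles of $k$ and $l$ exchanged. By \eqref{eq:geodesic}, the two sides of \eqref{eq:dlp} are the iterated limits along $\calU$ of $\langle K(c,u_k)x_k,K(v_l,c)^*y_l\rangle$. They agree by \eqref{eq:exchange}.

\emph{Case 2: $P=\{c_0,c_1,\dots\}$ is infinite, with $c_m$ of length $m$.} Let $a_k$ be the largest $m$ such that $u_k$ begins with $c_m$, and define $b_l$ in the same way from $v_l$. Both sequences are unbounded, so after passing to subsequences we have $a_1<b_1<a_2<b_2<\cdots$. The geodesic from $v_l$ to $u_k$ then passes first through $c_{b_l}$ and afterwards through $c_{a_k}$. We replace $x_k$ by $K(c_{a_k},u_k)x_k$ and $y_l$ by $K(v_l,c_{b_l})^*y_l$. The terms in \eqref{eq:dlp} become $\langle H(b_l,a_k)x_k,y_l\rangle$, where $H(b,a)\coloneqq K(c_b,c_a)$. With $A_m\coloneqq H(m,m-1)$ and $B_m\coloneqq H(m-1,m)$ we have $(A_m,B_m)\in\Sigma$ and
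\begin{equation}\label{eq:H}
	H(b,a)=\begin{cases}A_b\cdots A_{a+1}&\text{if }b\ge a,\\B_{b+1}\cdots B_a&\text{if }b\le a.\end{cases}
\end{equation}

Fix $\theta>0$. For finitely many $\xi_i\in X$ and $\eta_j\in X^*$, the affine map $(A,B)\mapsto((A\xi_i)_i,(B^*\eta_j)_j)$ is continuous from $\Sigma$ into the weak topology, because $X$ is reflexive. By Mazur's theorem the image of $\Sigma_0$ is norm dense in the image of $\Sigma$. For each $m\geq1$ we can thus find $(A_m',B_m')\in\Sigma_0$ such that
\begin{align*}
	\|(A_m'-A_m)H(m-1,a_k)x_k\|&\le2^{-m}\theta\qquad\text{whenever }a_k<m,\\
	\|(B_m'-B_m)^*H(b_l,m-1)^*y_l\|&\le2^{-m}\theta\qquad\text{whenever }b_l<m.
\end{align*}
Define $H'$ from these pairs as in \eqref{eq:H}. The telescoping identities
\[
	H'(b,a)-H(b,a)=\begin{cases}\sum_{m=a+1}^{b}H'(b,m)(A_m'-A_m)H(m-1,a)&\text{if }b>a,\\[3pt]\sum_{m=b+1}^{a}H(b,m-1)(B_m'-B_m)H'(m,a)&\text{if }b<a\end{cases}
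\]
show that
\begin{equation}\label{eq:uniform}
	\big|\big\langle\big(H'(b_l,a_k)-H(b_l,a_k)\big)x_k,y_l\big\rangle\big|\le\theta\qquad\text{for all }k,l.
\end{equation}

By the definition of $\Sigma_0$ there are independent, finitely valued random variables $g_m\colon\Omega\to\Iso(X)$ with $\bbE g_m=A_m'$ and $\bbE g_m^{-1}=B_m'$. Put $h_m\coloneqq g_m\cdots g_1$. Independence gives $H'(b,a)=\bbE\,h_bh_a^{-1}$ for all $a,b$, and so
\[
	\langle H'(b_l,a_k)x_k,y_l\rangle=\bbE\,\langle h_{a_k}^{-1}x_k,h_{b_l}^*y_l\rangle .
\]
The right-hand side is a pairing of bounded sequences in the reflexive space $L^2(\Omega;X)$ and its dual. By \eqref{eq:exchange} and \eqref{eq:uniform}, the two sides of \eqref{eq:dlp} differ by at most $2\theta$. Since $\theta$ was arbitrary, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J$, $Q$ and $U_T\in\Iso(Z)$ form a simultaneous dilation of $\calT$. For $S\in\calB_r(X)\setminus\calT$ put $U_S\coloneqq JSQ\in\calB_r(Z)$. Splitting a product at its factors $JSQ$, we see that \eqref{eq:simultaneous} holds for all $T_1,\dots,T_n\in\calT\cup\calB_r(X)$. Now apply Proposition~\ref{prop:strict} to $Z$ and compose. This gives a simultaneous dilation of $\calT\cup\calB_r(X)$ on a space $Z_1$ that is $C_r$-isomorphic to $\ell^2(F;Z)$, and hence reflexive. The first assertion follows from Theorem~\ref{thm:hull} for $Z_1$ and Lemma~\ref{lem:transfer}.

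If $Z$ is super-reflexive, then so is $Z_1$, and we use Theorem~\ref{thm:FG} in place of Theorem~\ref{thm:hull}. The resulting space $Y$ is $1$-finitely representable in $\ell^2(Z_1)$, and thus $C_r$-finitely representable in $\ell^2(Z)$. If $Z$ is uniformly convex, then so are $Z_1$, $\ell^2(Z_1)$ and $Y$.
\end{proof}

\section{Dilations and asymptotic sections}\label{sec:criterion}

We begin with the necessity in Theorem~\ref{thm:criterion}, which is also the basis of the counterexamples.

\begin{proposition}\label{prop:necessary}
Let the contraction $T\in\calL(X)$ satisfy \eqref{eq:dilation} with $Y$ reflexive, $U\in\Iso(Y)$ and $J,Q$ bounded. Then $X_T$ is reflexive and $T$ has an asymptotic section of norm at most $\|J\|\|Q\|$.
\end{proposition}
\begin{proof}
The formula
\[
	\Lambda(x_n)_{n\ge0}\coloneqq\wlim_{N\to\calU}\frac1N\sum_{n=0}^{N-1}U^{-n}Jx_n
\]
vanishes on null sequences. It defines an operator $\Lambda\colon X_T\to Y$ with $\|\Lambda\|\le\|J\|$ and $\Lambda\tilde T=U\Lambda$. Put $L\coloneqq Q\Lambda$.

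Let $x\in X$ and $\theta>0$. By Mazur's theorem there is a convex combination $y=\sum_{n=0}^{n_0}\lambda_nU^{-n}JT^nx$ with $\|\Lambda\pi x-y\|\le\theta$. For $k\ge n_0$ we have $QU^ky=T^kx$ by \eqref{eq:dilation}, while $QU^k\Lambda\pi x=L\pi T^kx$. Hence $\|L\pi T^kx-T^kx\|\le\|Q\|\theta$ for $k\geq n_0$. So $L$ is an asymptotic section.

It follows that $\|\pi x\|=\lim_k\|QU^k\Lambda\pi x\|\le\|Q\|\|\Lambda\pi x\|$. Since $\Lambda$ intertwines the invertible isometries $\tilde T$ and $U$, we get $\|z\|\le\|Q\|\|\Lambda z\|$ for all $z\in X_T$. Thus $X_T$ is isomorphic to a closed subspace of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The conditions in (a) and (b) are necessary by Proposition~\ref{prop:necessary}, applied to $T$ and to $T^*$.

(a) Let $L$ be an asymptotic section for $T$. Let $\pi_\circ$ and $\tilde T_\circ$ be the operators of Construction~\ref{constr:asymptote} for $T^*$, and let $L_\circ$ be an asymptotic section for $T^*$. Put $R\coloneqq L\pi$ and $S\coloneqq(L_\circ\pi_\circ)^*$, both in $\calL(X)$. For $n\ge0$ we have
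\begin{equation}\label{eq:three}
	T^n=RT^n+(\Id-R)T^nS+D_n,\qquad D_n\coloneqq(\Id-R)T^n(\Id-S).
\end{equation}
The first two terms are
\[
	RT^n=L\tilde T^n\pi\qquad\text{and}\qquad(\Id-R)T^nS=(\Id-R)\pi_\circ^*(\tilde T_\circ^*)^nL_\circ^* .
\]
So they have the form $QU^nJ$ with $U$ an invertible isometry on the reflexive space $X_T$ and on the dual of $(X^*)_{T^*}$, respectively.

For the third term set $D_n\coloneqq0$ for $n<0$. By the definition of an asymptotic section, $(\Id-R)T^n\to0$ and $(\Id-S^*)T^{*n}\to0$ strongly. Hence $D_n\to0$ and $D_n^*\to0$ strongly as $|n|\to\infty$. We check the double limit property of $D\colon\bbZ\to\calL(X)$. Passing to subsequences, we may assume that each of $(u_k)$ and $(v_l)$ is either constant or tends to infinity in modulus. If one of them is constant, \eqref{eq:dlp} follows from \eqref{eq:exchange}. Otherwise both inner limits of $\langle D_{u_k-v_l}x_k,y_l\rangle$ are zero. Lemma~\ref{lem:factor} now represents $D$ on a reflexive space. By \eqref{eq:three}, $T$ has a loose dilation on the direct sum of the three spaces.

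(b) Here $(X^*)_{T^*}=\{0\}$, so the proof of (a) applies with $S=0$. The loose dilation obtained there satisfies $QU^nJ=L\tilde T^n\pi$ for $n<0$. If $\|L\|\le1$, these operators are contractions, and Lemma~\ref{lem:renorm} gives a dilation.
\end{proof}

\section{Application to \texorpdfstring{$L^p$}{Lp}-spaces and to Hilbert spaces}\label{sec:counter}

\subsection*{Contractions on $L^p$ and $L^p(L^q)$}

We construct an orbit $(f_n)$ with two competing features. Any fixed number of consecutive vectors $f_n$ eventually have almost disjoint supports. On the other hand, $f_1,\dots,f_N$ overlap heavily when $N$ is large. An asymptotic section would have to restore this overlap, and no bounded operator can do so. The construction uses the following data.

\begin{assumptions}\label{ass:data}
Let $p\in(1,\infty)$ and $\bbS\coloneqq\{4^i:i\in\bbN_0\}$. Let $E$ be a Banach space with unit vectors $e_n$ and functionals $e_n^*$ such that $\langle e_n,e_n^*\rangle=1$ for $n\in\bbZ$. Assume the following.
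\begin{enumerate}
	\item[(a)] There is $V\in\Iso(E)$ with $Ve_n=e_{n+1}$ for all $n$.
	\item[(b)] There is $P\in\calL(E)$ with $Pe_n=\mathbf 1_\bbS(n)e_n$ for all $n$ and
	\[
		\tfrac12\|x-Px\|^p+\tfrac12\|x-Px+2^{1/p}Px\|^p\le\|x\|^p\qquad(x\in E).
	\]
	\item[(c)] There is $s\in(p',\infty)$ with $\|\sum_nc_ne_n^*\|\le(\sum_n|c_n|^s)^{1/s}$ for all finitely supported scalar sequences $(c_n)$.
\end{enumerate}
\end{assumptions}

Let $\mu$ be the uniform product measure on $\Omega\coloneqq\{0,1\}^\bbN$. Define $T$ on $X\coloneqq L^p(\Omega;E)$ by
\begin{equation}\label{eq:T}
	(Tf)(\omega_1,\omega_2,\dots)\coloneqq V\big(\Id-P+2^{1/p}\omega_1P\big)f(\omega_2,\omega_3,\dots).
\end{equation}
Integrating first over $\omega_1$ and using (b), we see that $T$ is a contraction.

\begin{proposition}\label{prop:no-section}
Under Assumptions~\ref{ass:data} the operator \eqref{eq:T} has no asymptotic section. Hence it has no loose dilation on a reflexive space.
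\end{proposition}
\begin{proof}
For $n\ge0$ put
\[
	I_n\coloneqq\{n-j:j\in\bbS,\ j<n\},\qquad\kappa(n)\coloneqq|I_n|,\qquad A_n\coloneqq\{\omega:\omega_i=1\text{ for all }i\in I_n\}.
\]
Then $\mu(A_n)=2^{-\kappa(n)}$, the sequence $\kappa(n)$ increases to infinity, and $2^{\kappa(n)}\le2\sqrt n$ for $n\ge1$. Let $f_0$ be the constant function $e_0$. By induction,
\[
	f_n\coloneqq T^nf_0=2^{\kappa(n)/p}\,\mathbf 1_{A_n}\otimes e_n .
\]
These are unit vectors. The functionals $g_n\coloneqq2^{\kappa(n)/p'}\mathbf 1_{A_n}\otimes e_n^*\in L^{p'}(\Omega;E^*)$ satisfy $\|g_n\|\le1$ and $\langle f_n,g_n\rangle=1$. Fix $N\in\bbN$ and signs $\eps_1,\dots,\eps_N$.

A non-zero integer is a difference of two powers of $4$ in at most one way. So $|I_n\cap I_{n'}|\le1$ for $n\ne n'$, and therefore
\[
	\|\mathbf 1_{A_{n'}}f_n\|^p=\frac{\mu(A_n\cap A_{n'})}{\mu(A_n)}\le2\mu(A_{n'}).
\]
Thus $f_{m+1},\dots,f_{m+N}$ are disjointly supported up to errors that tend to $0$ in norm as $m\to\infty$. Consequently
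\begin{equation}\label{eq:upper-f}
	\Big\|\pi\sum_{n=1}^N\eps_nf_n\Big\|=\lim_{m\to\infty}\Big\|\sum_{n=1}^N\eps_nf_{m+n}\Big\|=N^{1/p}.
\end{equation}
Put $\gamma\coloneqq1/p'-1/s>0$. Since $\mu$ is a probability measure, (c) gives
\begin{equation}\label{eq:upper-g}
	\Big\|\sum_{n=1}^N\eps_ng_n\Big\|_{L^{p'}(\Omega;E^*)}
	\le\Big(\sum_{n=1}^N2^{\kappa(n)s/p'}\mu(A_n)\Big)^{1/s}
	\le N^{1/s}(2\sqrt N)^{\gamma}.
\end{equation}

Suppose that $L$ is an asymptotic section. Then $\langle L\pi f_n,g_n\rangle\to1$. On the other hand, averaging over all signs and using \eqref{eq:upper-f}, \eqref{eq:upper-g} and $1/p+1/s=1-\gamma$, we obtain
\[
	\Big|\frac1N\sum_{n=1}^N\langle L\pi f_n,g_n\rangle\Big|
	=\frac1N\Big|\bbE\Big\langle L\pi\sum_{n=1}^N\eps_nf_n,\sum_{n=1}^N\eps_ng_n\Big\rangle\Big|
	\le2^\gamma\|L\|N^{-\gamma/2}.
\]
This is a contradiction for large $N$. The second assertion follows from Proposition~\ref{prop:necessary}.
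\end{proof}

From now on, $\Delta\coloneqq\{-1,1\}^\bbZ$ carries its Haar probability measure, and $\rho_n$ denotes the $n$-th coordinate function on $\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(a)]
By duality we may assume $p>2$. Take $E=L^p(\Delta)$ and $e_n=e_n^*=\rho_n$, and let $V$ be induced by the coordinate shift. Since $p'<2$ and the $\rho_n$ are orthonormal, Assumption~\ref{ass:data}(c) holds with $s=2$. Let $\Theta\in\Iso(E)$ be induced by changing the signs of all coordinates in $\bbS$, and put $P\coloneqq(\Id-\Theta)/2$. Then $P\rho_n=\mathbf 1_\bbS(n)\rho_n$.

It remains to prove the inequality in Assumption~\ref{ass:data}(b). An operator between real $L^p$-spaces keeps its norm under complexification, so we may take $x$ real. For $p\ge2$, Hanner's inequality \cite{Han} states that
\[
	\|f+g\|_p^p+\|f-g\|_p^p\le(\|f\|_p+\|g\|_p)^p+\big|\|f\|_p-\|g\|_p\big|^p .
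\]
Let $w$ take the values $0$ and $2^{1/p}$ with probability $1/2$ each, so that $\|w\|_p=1$. For real numbers $\alpha,\beta$, the choice $f=\alpha$ and $g=\beta w$ gives
\[
	\bbE\big(|\alpha+w\beta|^p+|\alpha-w\beta|^p\big)\le|\alpha+\beta|^p+|\alpha-\beta|^p .
\]
Apply this pointwise to $a\coloneqq x-Px$ and $b\coloneqq Px$, and integrate over $\Delta$. Since $\Theta(a+tb)=a-tb$, we have $\|a+tb\|=\|a-tb\|$ for all real $t$. We obtain $\bbE\|a+wb\|^p\le\|x\|^p$, as required.

Proposition~\ref{prop:no-section} now applies, and $L^p(\Omega;E)=L^p(\Omega\times\Delta)$ is isometric to $L^p([0,1])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(b)]
By duality we may assume $p>q$. Take $E=\ell^q(\bbZ)$ with its unit vectors and coordinate functionals. Let $V$ be the shift and let $P$ be multiplication by $\mathbf 1_\bbS$. Assumption~\ref{ass:data}(c) holds with $s=q'>p'$. With $w,a,b$ as above, the triangle inequality in $L^{p/q}$ gives
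\[
	\big(\bbE\|a+wb\|^p\big)^{q/p}=\big\|\,\|a\|^q+w^q\|b\|^q\big\|_{p/q}\le\|a\|^q+\|b\|^q=\|x\|^q .
\]
So Proposition~\ref{prop:no-section} applies, and the operator $T$ in \eqref{eq:T} is positive. There are positive contractions $\iota\colon L^p(\Omega;\ell^q)\to L^p([0,1];L^q([0,1]))$ and $\iota'$ in the opposite direction with $\iota'\iota=\Id$. Since $T^n=\iota'(\iota T\iota')^n\iota$ for all $n\ge0$, the positive contraction $\iota T\iota'$ has no loose dilation on a reflexive space either.
\end{proof}

\begin{remark}
Let $p\neq q$. By Theorem~\ref{thm:FG}, the positive contraction in Theorem~\ref{thm:counter}(b) does not lie in the weakly closed convex hull of the invertible isometries. This answers the first question in \cite[Open Problem~7.6]{FG} in the negative.

There is also a continuous version. For a contraction $T$ on $X$, the formula
\[
	(T_tf)(\tau)\coloneqq T^{\lfloor\tau+t\rfloor}f(\tau+t-\lfloor\tau+t\rfloor)
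\]
defines a contractive $C_0$-semigroup on $L^p([0,1);X)$. It is positive if $T$ is, and $T_1$ acts pointwise as $T$. Hence some positive contractive $C_0$-semigroup on $L^p(L^q)$ has no loose dilation to a bounded group on a reflexive space. This gives a negative answer to \cite[Problem~7]{Fa} on these spaces.
\end{remark}

\subsection*{A converse of Sz.-Nagy's theorem}

Closed subspaces of $L^2([0,1];Z)$ are $1$-finitely representable in $\ell^2(Z)$. So Theorem~\ref{thm:counter}(c) and Sz.-Nagy's theorem show that all contractions on all spaces in the class $\mathcal X_Z$ of \cite[Proposition~2.6]{FG} have dilations on reflexive spaces if and only if $Z$ is a Hilbert space.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(c)]
We work in $L^2(\Delta;Z)$, which is isometric to $L^2([0,1];Z)$. Let $V$ be the invertible isometry induced by the coordinate shift $\rho_n\mapsto\rho_{n+1}$. Put
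\[
	\calW\coloneqq\{\rho_n:n\ge0\}\cup\{\rho_a\rho_b\rho_c:a<b<c\le2a\},
\]
and let $X$ be the closed span of $\{\chi\otimes z:\chi\in\calW,\ z\in Z\}$. Then $VX\subseteq X$, and $T\coloneqq V|_X$ is an isometry. We identify $X_T$ with the closure of $\bigcup_{k\geq0}V^{-k}X$, so that $\pi$ is the inclusion map. For $n\ge1$ the function $\chi_n\coloneqq\rho_n\rho_{2n}\rho_{3n}$ is not in $\calW$, but its shift by $n$ is. Hence $\chi_n\otimes v\in X_T$ for all $v\in Z$.

Suppose that $T$ has a dilation on a reflexive space. We show that $Z$ is a Hilbert space. By Proposition~\ref{prop:necessary} there is a contraction $L\colon X_T\to X$ with $L(\rho_n\otimes z)-\rho_n\otimes z\to0$ for all $z\in Z$. Let $\tau_\sigma$ be translation by $\sigma\in\Delta$. For a character $\chi$ of $\Delta$, the formula $P_\chi f\coloneqq\int_\Delta\chi(\sigma)\tau_\sigma f\,d\sigma$ defines a contractive projection onto $\chi\otimes Z$. Fix $x,y,z,v\in Z$ and put
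\[
	f\coloneqq\rho_n\otimes x+\rho_{2n}\otimes y+\rho_{3n}\otimes z+\chi_n\otimes v .
\]
Since $P_{\chi_n}$ vanishes on $X$,
\[
	\int_\Delta\tau_\sigma L\tau_\sigma f\,d\sigma=P_{\rho_n}L(\rho_n\otimes x)+P_{\rho_{2n}}L(\rho_{2n}\otimes y)+P_{\rho_{3n}}L(\rho_{3n}\otimes z).
\]
The left-hand side has norm at most $\|f\|$. The right-hand side differs from $f-\chi_n\otimes v$ by a vector that tends to $0$ as $n\to\infty$. We multiply by $\rho_n$ and note that $\eps_1\coloneqq\rho_n\rho_{2n}$ and $\eps_2\coloneqq\rho_n\rho_{3n}$ are independent random signs. With $\varphi\coloneqq\|\cdot\|^2$ we arrive at
\begin{equation}\label{eq:four}
	\bbE\,\varphi(x+\eps_1y+\eps_2z)\le\bbE\,\varphi(x+\eps_1y+\eps_2z+\eps_1\eps_2v).
\end{equation}

Restrict $\varphi$ to a two-dimensional real subspace of $Z$, and let $\psi$ be its convolution with a non-negative smooth mollifier of compact support. As $x$ is arbitrary in \eqref{eq:four}, the inequality also holds for $\psi$. Its right-hand side is minimal at $v=0$, so
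\[
	\bbE\,\eps_1\eps_2\nabla\psi(x+\eps_1y+\eps_2z)=0 .
\]
Differentiating in $y$ and $z$ at $0$ shows that all third derivatives of $\psi$ vanish. Thus $\psi$ is a polynomial of degree at most $2$. Letting the mollifier shrink, we see that the same is true of $\varphi$ on this plane. Being homogeneous of degree $2$, it is a quadratic form there. So $Z$ satisfies the parallelogram law.
\end{proof}

\section{The loss of regularity near the unit sphere}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
Let $a_n$ and $b_n$ be the Taylor coefficients of $(1-z)^{-1/p'}$ and $(1-z)^{-1/p}$, respectively. They are positive and satisfy $\sum_{n=0}^ma_nb_{m-n}=1$ for all $m\geq0$. Moreover, $a_n^p$ and $b_n^{p'}$ are at most $c/(n+1)$, where $c$ depends only on $p$. Let $U$ be the right shift on $\ell^p(\bbZ;X)$, and put
\[
	Jx\coloneqq\sum_{n\ge0}a_n\,\delta_{-n}\otimes T^nx,\qquad Qf\coloneqq\sum_{n\ge0}b_nT^nf(n).
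\]
Then $QU^mJ=T^m$ for $m\ge0$ and $QU^mJ=0$ for $m<0$. By H\"older's inequality,
\[
	\|J\|\|Q\|\le c\sum_{n\ge0}\frac{r^n}{n+1}\le c\Big(1+\log\frac1{1-r}\Big).
\]
The assertion follows from Lemma~\ref{lem:renorm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
Since $\hbar(Y^*)=\hbar(Y)$, we may assume $p>2$. Put $\gamma\coloneqq1/2-1/p$. By Clarkson's inequality, $H(\alpha,\beta)\coloneqq2^{-1/p'}(\alpha+\beta,\alpha-\beta)$ is a contraction on $\ell^p_2$. It maps $h_\pm\coloneqq2^{-1/p}(1,\pm1)$ to the unit vectors $e_+\coloneqq(1,0)$ and $e_-\coloneqq(0,1)$. Let $h_\pm^*\coloneqq2^{-1/p'}(1,\pm1)$.

On the $\ell^p$-space $X_n\coloneqq\ell^p(\{0,\dots,n\})\otimes(\ell^p_2)^{\otimes n}$ define a contraction $T_n$ as follows. For $1\le k\le n$ it maps $\delta_{k-1}\otimes\xi$ to $\delta_k\otimes H_k\xi$, where $H_k$ is $H$ acting on the $k$-th factor. It maps $\delta_n\otimes\xi$ to $0$. Let $T\coloneqq\bigoplus_nT_n$ on the $\ell^p$-sum of the $X_n$, which is isometric to $\ell^p$.

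Fix $n$. For $\sigma\in\{+,-\}^n$ and $0\le k\le n$ consider the unit vectors
\begin{align*}
	x_k^\sigma&\coloneqq\delta_k\otimes e_{\sigma_1}\otimes\dots\otimes e_{\sigma_k}\otimes h_{\sigma_{k+1}}\otimes\dots\otimes h_{\sigma_n}\in X_n,\\
	y_k^\sigma&\coloneqq\delta_k\otimes e_{\sigma_1}\otimes\dots\otimes e_{\sigma_k}\otimes h^*_{\sigma_{k+1}}\otimes\dots\otimes h^*_{\sigma_n}\in X_n^*.
\end{align*}
Then $\langle T^{j-i}x_i^\sigma,y_j^\sigma\rangle=1$ for $j\ge i$. We claim that every $K\in\calL(\ell^p)$ satisfies
\begin{equation}\label{eq:trace}
	\big|\bbE_\sigma\langle Kx_i^\sigma,y_j^\sigma\rangle\big|\le2^{-\gamma(i-j)}\|K\|\qquad(j<i).
\end{equation}
To see this, put $m\coloneqq i-j$ and let only $\sigma_{j+1},\dots,\sigma_i$ vary. The resulting $2^m$ vectors $x_i^\sigma$ are disjoint, so each signed sum of them has norm $2^{m/p}$. The corresponding $y_j^\sigma$ are isometrically equivalent to the Walsh functions in $L^{p'}$ of the uniform probability measure on $\{-1,1\}^m$. So each signed sum of them has norm at most $2^{m/2}$. Averaging over the signs gives $|\sum\langle Kx_i^\sigma,y_j^\sigma\rangle|\le2^{m/p+m/2}\|K\|$, and \eqref{eq:trace} follows.

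Now let $(rT)^m=QU^mJ$ be a dilation on $Y$. The vectors $F_i^\sigma\coloneqq U^{-i}Jx_i^\sigma$ and $G_j^\sigma\coloneqq U^{*j}Q^*y_j^\sigma$ have norm at most $1$, and $\langle F_i^\sigma,G_j^\sigma\rangle=\langle QU^{j-i}Jx_i^\sigma,y_j^\sigma\rangle$. Using \eqref{eq:trace} for $j<i$, we obtain
\[
	(n+1)\,\hbar(Y)\ge\Big|\bbE_\sigma\sum_{i\ne j}\frac{\langle F_i^\sigma,G_j^\sigma\rangle}{j-i}\Big|\ge\sum_{m=1}^n\frac{n+1-m}{m}\big(r^m-2^{-\gamma m}\big).
\]
Dividing by $n+1$ and letting $n\to\infty$ gives $\hbar(Y)\ge\log\frac1{1-r}-\log\frac1{1-2^{-\gamma}}$.
\end{proof}

\begin{remark}\label{rem:gap}
The operator $T$ just constructed satisfies $T^n\to0$ and $T^{*n}\to0$ strongly, so it has a dilation on a reflexive space by Corollary~\ref{cor:stable}. However, it has no loose dilation on a super-reflexive space $Y$.

Indeed, given a loose dilation of $T$ on $Y$, define $F_i^\sigma$ and $G_j^\sigma$ as above. As functions of $\sigma$ they are uniformly bounded in $L^2(\{+,-\}^n;Y)$ and in its dual. Their pairing equals $1$ for $j\ge i$, and by \eqref{eq:trace} it is $O(2^{-\gamma(i-j)})$ for $j<i$, uniformly in $n$. Letting $n\to\calU$, we obtain bounded sequences in an ultrapower of $\ell^2(Y)$ and in its dual whose pairing has the iterated limits $1$ and $0$. By \eqref{eq:exchange} this ultrapower is not reflexive.
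\end{remark}

\section{Outlook}\label{sec:outlook}

Theorem~\ref{thm:criterion} decides which contractions have a loose dilation on a reflexive space. For dilations with contractive $J$ and $Q$ it does so only when the powers of $T$ or of $T^*$ tend to zero strongly. In general, contractive asymptotic sections for $T$ and $T^*$ are necessary. We do not know whether they suffice on super-reflexive spaces, because the decomposition \eqref{eq:three} need not produce contractions at negative times.

For super-reflexive dilations we have sufficient conditions and obstructions, but no characterization. Remark~\ref{rem:gap} shows that the answer differs from the reflexive case already on $\ell^p$.

\begin{open_problem}
Characterize the contractions on a super-reflexive space that have a dilation, or a loose dilation, on a super-reflexive space.
\end{open_problem}

\end{document}
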